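\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\clC}{\mathcal{C}}
\newcommand{\clF}{\mathcal{F}}
\newcommand{\clG}{\mathcal{G}}
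\newcommand{\clM}{\mathcal{M}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\clU}{\mathcal{U}}
\newcommand{\hU}{\widehat{\mathcal{U}}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\bG}{{\bar G}}
\newcommand{\sH}{\mathsf{H}}

\begin{document}

\title[Casson invariants for compact Lie groups]{Euler rings and perturbative Casson invariants for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct perturbative Casson invariants for every compact Lie group and every closed oriented $3$--manifold. One version has integer coefficients, which answers a question of Bai and Zhang. A second version is real-valued and is given by a closed formula in rho invariants. For the second version we prove a connected sum formula in all ranks. Both versions are shown to be non-trivial for $\SU(n)$ for every $n\ge 2$. This extends the works of Boden--Herald, Boden--Herald--Kirk, and Bai--Zhang on integer homology spheres.
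\end{abstract}

\maketitle

\section{Introduction}

Casson's invariant counts the irreducible $\SU(2)$--representations of the fundamental group of an integer homology sphere \cite{AM}. Taubes \cite{Tau} expressed it as a count of critical orbits of a perturbed Chern--Simons functional. For larger groups this count depends on the perturbation, because irreducible orbits can bifurcate from reducible ones. Boden and Herald \cite{BH} found a real-valued correction term for $\SU(3)$ and proved a connected sum formula \cite{BH2}. Boden--Herald--Kirk \cite{BHK} gave an integer-valued correction term, and Cappell--Lee--Miller \cite{CLM2} gave one that allows large perturbations. Bai and Zhang \cite{BZ} developed an equivariant Cerf theory and used it to construct $\SU(n)$ Casson invariants of integer homology spheres for all $n$. Bai \cite{Bai} described these invariants by Heegaard splittings.

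Less is known for other manifolds. The $\SU(2)$ invariant was extended to rational homology spheres by Walker \cite{Wal}, and through a surgery formula to all closed $3$--manifolds by Lescop \cite{Les}. Curtis \cite{Cur} treated $\mathrm{SO}(3)$, $\U(2)$, $\mathrm{Spin}(4)$ and $\mathrm{SO}(4)$. A program for all semisimple groups and all closed oriented $3$--manifolds was announced in \cite{CLM1}.

The invariants of \cite[Theorem 1.1]{BZ} are complex numbers. They depend on a non-unique weight function, which is constructed by induction. The integer coefficients of the finite-dimensional theory are lost when the gauge ambiguity of the spectral flow is cancelled by Chern--Simons invariants, and this step also restricts the construction to $\SU(n)$ and to integer homology spheres. Bai and Zhang raise the possibility of invariants with values in $\bZ$ or in $\bZ\Conj(G)$, the free abelian group on the conjugacy classes of closed subgroups. They also ask about the properties of the invariants.

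In this paper we construct such invariants with no restriction on the group or on the manifold. Throughout, $G$ is a compact Lie group, possibly disconnected, $\bG$ is its quotient by the center, and $Y$ is a closed connected oriented $3$--manifold. We work on all the principal $G$--bundles that carry flat connections; there are finitely many. The stabilizer $\Stab(B)$ of a connection is taken modulo the center, so it is a subgroup of $\bG$, and $B$ is \emph{irreducible} if $\Stab(B)$ is trivial. For a holonomy perturbation $\pi$, write $\clM_\pi=\clM_\pi^*\sqcup\clM_\pi^r$ for the moduli space of critical orbits, divided into its irreducible and reducible parts.

For small $\pi$, Section \ref{sec_casson} assigns to each critical point $B$ a sign $\epsilon(B)$ and an \emph{equivariant index} $\ind B$. The index records the stabilizer, a nearby component of the space of flat connections with that symmetry, and the equivariant spectral flow to this component. We call $Y$ \emph{clean} if the unperturbed Chern--Simons functional is Morse--Bott on the space of framed connections.

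\begin{Theorem}\label{thm_integer}
Let $G$ be a compact Lie group and let $Y$ be a closed connected oriented $3$--manifold. There is a canonical function $w$ from the set of equivariant indices on $Y$ to $\bZ\Conj(\bG)$ with the following property. For a generic small holonomy perturbation $\pi$, the set $\clM_\pi$ consists of finitely many non-degenerate orbits, and
$$
\tau_G(Y):=\sum_{[B]\in\clM_\pi^*}\epsilon(B)\,[\{1\}]+\sum_{[B]\in\clM^r_\pi}w(\ind B)\ \in\ \bZ\Conj(\bG)
$$
depends only on $G$ and the oriented diffeomorphism type of $Y$. Moreover:
\begin{enumerate}
\item $w(\ind B)$ equals $\pm[\Stab(B)]$ plus a combination of proper subgroups of $\Stab(B)$.
\item If $Y$ is clean, then $\tau_G(Y)=\sum_S\epsilon(S)\chi_c(S)[H_S]$. Here $S$ runs over the components of the orbit type strata of the flat moduli space, $H_S$ is the stabilizer along $S$, and $\chi_c$ is the compactly supported Euler characteristic.
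\end{enumerate}
\end{Theorem}

In particular, the coefficient $\tau^*_G(Y)$ of the trivial subgroup is an integer-valued Casson invariant. It is the signed count of irreducible orbits plus an integer correction from each reducible orbit.

The weights in Theorem \ref{thm_integer} depend on how the spectral flow varies along the flat moduli space, as in \cite{BHK}. If real values are allowed, there are universal weights in closed form. A critical point $B$ with stabilizer $H$ has an equivariant rho invariant $\rho(B)\in RO(H)\otimes\bR$, where $RO(H)$ is the real representation ring. For flat $B$, this is the Atiyah--Patodi--Singer invariant of the adjoint bundle, split into isotypic parts. Equation \eqref{eqn_omega} gives an explicit polynomial $\omega_H$ on $RO(H)\otimes\bR$ that depends only on $H$. For example, if $H$ is a torus of rank $l$ and $v=\sum v_\alpha\bC_\alpha$, with the characters $\alpha$ taken up to sign, then
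$$
\omega_H(v)=\sum_{\{\alpha_1,\dots,\alpha_l\}\text{ independent}}\frac{v_{\alpha_1}\cdots v_{\alpha_l}}{|\det(\alpha_1,\dots,\alpha_l)|}.
$$

\begin{Theorem}\label{thm_real}
With $G$, $Y$, $\pi$ as in Theorem \ref{thm_integer}, the number
$$
\lambda_G(Y):=\sum_{[B]\in\clM_\pi^*}\epsilon(B)+\sum_{[B]\in\clM_\pi^r}\epsilon(B)\,\omega_{\Stab(B)}\big(\tfrac12\rho(B)\big)
$$
depends only on $G$ and the oriented diffeomorphism type of $Y$. If $G$ is connected, then
$\lambda_G(-Y)=(-1)^{\dim\bG+b_1(Y)\dim G}\lambda_G(Y)$.
\end{Theorem}

Write $\lambda_n=\lambda_{\U(n)}$. On integer homology spheres we have $\lambda_n=\lambda_{\SU(n)}$, and $\lambda_2$ is twice the Casson invariant up to a universal sign. For $n=3$, the two theorems specialize to the constructions of \cite{BH} and \cite{BHK} in the manner explained in Section \ref{subsec_low_rank}.

\begin{Theorem}\label{thm_sum}
\begin{enumerate}
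\item For every $G$, the number $\lambda_G(Y)$ is a linear function of an invariant $\Lambda_G(Y)$ with values in a commutative ring $\hU(\bG)$, and
$$\Lambda_G(Y_1\#Y_2)=\Lambda_G(Y_1)\,\Lambda_G(Y_2)$$
for all $Y_1,Y_2$. If $Y_1$ and $Y_2$ are clean, the same formula holds for $\tau_G$ in the Euler ring $\bZ\Conj(\bG)$.
\item For a rational homology sphere $Y$, let $\psi_Y(x)=\sum_{n\ge1}n\lambda_n(Y)x^n$, let $\psi_Y^{-1}$ be its inverse under composition, and let
$$S_Y(z)=\frac{\psi_Y^{-1}(z)}{2\sinh(z/2)}.$$
Then $S_{Y_1\#Y_2}=S_{Y_1}S_{Y_2}$.
\end{enumerate}
\end{Theorem}

On integer homology spheres, the first three coefficients of $\log S_Y$ show that
$$
\lambda_2,\qquad \lambda_3+\tfrac1{72}-2\lambda_2^2,\qquad \lambda_4-6\lambda_2\lambda_3+\tfrac{20}{3}\lambda_2^3
$$
are additive under connected sum. The first two statements are the formulas of Casson and of \cite{BH2}. Theorem \ref{thm_sum} also implies that the invariants are non-trivial in every rank.

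\begin{Theorem}\label{thm_nontrivial}
Let $n\ge2$, and let $Y$ be an integer homology sphere with non-zero Casson invariant. Then $\lambda_{\SU(n)}(\#^kY)$ is a polynomial in $k$ with leading term
$$\frac{n^{n-3}}{(n-1)!}\big(2\lambda_2(Y)\,k\big)^{n-1}.$$
If $Y$ is the Poincar\'e sphere, the same holds for $\tau^*_{\SU(n)}(\#^kY)$.
\end{Theorem}

The paper is organized as follows. Section \ref{sec_euler} contains the finite-dimensional results. Section \ref{sec_perturbation} describes the local structure of the perturbed moduli space. Section \ref{sec_casson} defines the equivariant index, proves a general invariance theorem, and deduces Theorems \ref{thm_integer} and \ref{thm_real}. Section \ref{sec_sum} treats connected sums. Section \ref{sec_examples} specializes to unitary groups and gives a closed formula for the $\SU(n)$ invariant for all $n$.

We end the introduction with some remarks on sources and limitations.

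The reduction to a finite-dimensional equivariant problem follows \cite{BZ}. The use of extremal values of the spectral flow comes from \cite{BHK}. Rho invariants appear as correction terms for circle stabilizers in \cite{BHK} and in the instanton Casson--Walker invariant of Daemi and Miller Eismeier \cite[Section 7.2]{DME}. The description of the framed moduli space of a connected sum as a product is used in \cite{BH2}. The sums over trees in Section \ref{sec_examples} resemble those of Joyce--Song \cite{JS}, and $S_Y$ resembles Voiculescu's $S$--transform \cite{Voi}, but no result from these theories is used.

As in \cite{BH,BHK,BZ}, the perturbations have to be small. We prove the product formula for $\tau_G$ only for clean manifolds. We do not prove a surgery formula, and we do not compare our invariants with those of Walker, Lescop, or Curtis.

\section{Euler rings and $H$--Morse functions}\label{sec_euler}

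This section sets up the rings in which critical orbits are counted. Here $H$ denotes a compact Lie group with Lie algebra $\frh$, and all subgroups are closed. Descending chains of subgroups terminate, so we may argue by induction on subgroups.

\subsection{The Euler ring}
We recall some facts from \cite[Chapter IV.1]{tD}. Let $\clU(H)=\bZ\Conj(H)$, with the basis element of $K$ now written as $[H/K]$. A finite $H$--CW complex $X$ with cells $H/H_c\times D^{|c|}$ has the class
$$[X]=\sum_c(-1)^{|c|}[H/H_c].$$
The coefficient of $[H/K]$ is $\chi_c$ of the space of orbits of type $K$. Compact $H$--manifolds are finite $H$--CW complexes \cite{Ill}. The cartesian product makes $\clU(H)$ a commutative ring with unit $1=[H/H]$. For $K\subset H$, there is a restriction homomorphism $x\mapsto x|_K$ and an induction map $\Ind_K^H[X]=[H\times_KX]$, and
\begin{equation}\label{eqn_frob}
x\cdot\Ind_K^H y=\Ind_K^H(x|_K\cdot y).
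\end{equation}

If $X'\to X$ is an equivariant fiber bundle of closed $H$--manifolds, with fiber $X'_c$ at a point of the cell $c$, then $[X']=\sum_c(-1)^{|c|}\Ind_{H_c}^H[X'_c]$. This gives
\begin{align}
(\Ind_K^Hy)|_L&=\sum_{c\subset H/K}(-1)^{|c|}\Ind_{L_c}^L(y|_{L_c}),\label{eqn_mackey}\\
\Ind_{K_1}^Hy_1\cdot\Ind_{K_2}^Hy_2&=\sum_{c\subset H/K_1\times H/K_2}(-1)^{|c|}\Ind_{H_c}^H(y_1|_{H_c}\cdot y_2|_{H_c}).\label{eqn_product}
\end{align}
The first sum is over $L$--cells and the second is over $H$--cells. The restrictions are taken after conjugating to a point of the cell.

For an orthogonal representation $V$ with unit sphere $S(V)$, let
$$e(V)=1-[S(V)].$$
This is the reduced class of the one-point compactification, so $e(V\oplus V')=e(V)e(V')$. It equals $(-1)^{\dim V^H}$ plus a combination of proper subgroups. By \eqref{eqn_frob} and induction on $K$, every $[H/K]$ is a multiple of $e(V)$. Hence $e(V)$ is a unit, and $e$ extends to a homomorphism from $RO(H)$ to the group of units of $\clU(H)$.

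\subsection{Invariant counting of critical orbits}
An invariant function $F$ is \emph{$H$--Morse} if, at every critical point $p$, the kernel of the Hessian is the tangent space of the orbit. Let $\Hess^-_pF$ be the negative space of the Hessian, and let
$$\deg F=\sum_{[p]}\Ind_{\Stab(p)}^H e(\Hess^-_pF),$$
where the sum is over the critical orbits. On a closed $H$--manifold $M$, the $H$--Morse functions are open and dense in the $C^2$ topology and give equivariant handle decompositions \cite{Was}. Thus $\deg F=[M]$.

The next statement is the homotopy invariance of the equivariant gradient degree of Dancer \cite{Dan} and G\k{e}ba \cite{Geb}. We deduce it from \cite{BZ}.

\begin{Proposition}\label{prop_degree}
Let $D$ be a closed ball centered at $0$ in an orthogonal representation of $H$. Let $F_t$, $t\in[0,1]$, be a smooth family of invariant functions on $D$ with $\nabla F_t\ne0$ on $\partial D$. If $F_0$ and $F_1$ are $H$--Morse, then $\deg F_0=\deg F_1$.
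\end{Proposition}

\begin{proof}
Consider the formal sum of the pairs $(\Stab(p),\Hess_p^-F)$ over the critical orbits. By the equivariant Cerf theorem \cite[Section 3.2]{BZ}, the sums for $F_0$ and $F_1$ differ by an integer combination of elements $(K,V')+(K,V'\oplus\bR)$ and
$$(K,V\oplus V')-(K,V')-\sum_{[p]}\big(\Stab(p),\ \Hess^-_pg\oplus\bR\oplus V'\big).$$
Here $V,V'$ are representations of $K\subset H$, and $[p]$ runs over the critical orbits of a $K$--Morse function $g$ on $S(V)$. Apply the map $(K,V)\mapsto\Ind_K^He(V)$. The first element goes to zero because $e(\bR)=-1$. The second goes to $\Ind_K^H\big(e(V')(e(V)-1+[S(V)])\big)=0$.
\end{proof}

\subsection{Extending $e$ over $\bR$}
We now pass to a quotient ring in which $\pm e(V)$ has real powers.

Let $T$ be a torus. The quotient of $T/K\times T/K'$ by $T$ is the torus $T/KK'$. Hence $[T/K][T/K']$ equals $[T/(K\cap K')]$ if $KK'=T$, and is zero otherwise. So $\clU(T)$ is graded by codimension, and $[X]-\chi(X)$ is nilpotent for every finite $T$--complex $X$. For a non-trivial character $\alpha$, put $x_\alpha=[T/\ker\alpha]$. Then $x_\alpha^2=0$ and $e(\bC_\alpha)=1-x_\alpha$.

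Let $J(T)\subset\clU(T)\otimes\bR$ be the span of the elements $[T/K_0]-|\pi_0K|\,[T/K]$, where $K_0$ is the identity component of $K$. By the fiber bundle formula, $J(T)$ is also the span of $[X']-d[X]$ over all $d$--sheeted equivariant coverings $X'\to X$ of closed $T$--manifolds. Therefore it is an ideal, and it is preserved by restriction and induction between tori.

\begin{Definition}
Let $T$ be a maximal torus of $H$. Define $\hU(H)$ to be the quotient of $\clU(H)\otimes\bR$ by the ideal of elements $x$ with $x|_T\in J(T)$.
\end{Definition}

\begin{Lemma}
Restriction and induction descend to $\hU$.
\end{Lemma}

\begin{proof}
For restriction, this holds because every torus in $H$ is conjugate into $T$. Suppose $y$ vanishes in $\hU(K)$. By \eqref{eqn_mackey}, $(\Ind_K^Hy)|_T$ is a signed sum of terms $\Ind_A^T(y|_A)$ with $A\subset T$. For an $A$--manifold $X$, the map $T\times_{A_0}X\to T\times_AX$ is a covering. So such a term is congruent modulo $J(T)$ to $|\pi_0A|^{-1}\Ind_{A_0}^T(y|_{A_0})$. This lies in $J(T)$ because $y|_{A_0}\in J(A_0)$.
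\end{proof}

The ring $\hU(H)$ embeds in $\hU(T)$. Hence $u^V:=(-1)^{\dim V}e(V)$ is unipotent in $\hU(H)$. For $v=\sum v_W[W]\in RO(H)\otimes\bR$, define
$$u^v=\exp\Big(\sum v_W\log u^W\Big)\in\hU(H).$$
Then $u^{v+v'}=u^vu^{v'}$, and $u^v$ commutes with restriction. If $v|_T$ is $\sum v_\alpha\bC_\alpha$ plus a trivial part, then $u^v|_T=\prod(1-v_\alpha x_\alpha)$.

Define a linear map $\kappa:\clU(H)\otimes\bR\to\bR$ by $\kappa([H/K])=1/|K|$, read as $0$ if $K$ is infinite. It commutes with induction, and for a torus it descends to $\hU(T)$. Since $\chi(H/T)>0$, the class $[H/T]|_T$ is invertible. Define
$$\int_Hx=\kappa\Big(\frac{x|_T}{[H/T]|_T}\Big),\qquad x\in\hU(H).$$

\begin{Lemma}\label{lem_integral}
$\int_H\Ind_K^Hy=\int_Ky$ for all $y\in\hU(K)$.
\end{Lemma}

\begin{proof}
By nilpotence, there is a polynomial $b$ in $[H/T]$ such that $b\,[H/T]$ restricts to $1$ in $\clU(T)\otimes\bR$. It then restricts to $1$ on every torus of $H$. By \eqref{eqn_frob}, we have $\int_Hx=\kappa(b\,[H/T]\,x)$. For a torus $S\subset H$, another use of \eqref{eqn_frob} gives $\int_H\Ind_S^Hz=\kappa(z)$. Now let $S$ be a maximal torus of $K$. Since $[K/S]$ is a unit of $\hU(K)$, every $y$ has the form $\Ind_S^Kz$. Both sides of the statement then equal $\kappa(z)$.
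\end{proof}

\begin{Definition}
For $v\in RO(H)\otimes\bR$, define $\omega_H(v)=\int_Hu^{\frh/2-v}$.
\end{Definition}

To make this explicit, choose positive roots for $H$. Each component of $H/T$ is a flag manifold, with one Bruhat cell for each Weyl chamber $\mathsf c$. The cell is the sum of the $\bC_\alpha$ over the positive roots that are negative on $\mathsf c$. Therefore
\begin{equation}\label{eqn_omega}
\begin{gathered}
\omega_H(v)=\kappa\Big(\Delta_H^{-1}\prod_\alpha(1+v_\alpha x_\alpha)\Big),\\
\Delta_H:=\big(u^{-\frh/2}[H/T]\big)|_T=|\pi_0H|\sum_{\mathsf c}\prod_{\alpha>0}\Big(1+\tfrac12\sgn(\alpha|_{\mathsf c})\,x_\alpha\Big).
\end{gathered}
\end{equation}
Here $\kappa(x_{\alpha_1}\cdots x_{\alpha_l})$ is $|\det(\alpha_1,\dots,\alpha_l)|^{-1}$ if the $\alpha_i$ form a rational basis of the character lattice, and is $0$ otherwise. The symmetry $\mathsf c\mapsto-\mathsf c$ shows that $\Delta_H$ has only terms of even degree. Since $\dim H\equiv\dim T \pmod 2$, we obtain
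\begin{equation}\label{eqn_parity}
\omega_H(-v)=(-1)^{\dim H}\omega_H(v).
\end{equation}

\section{Holonomy perturbations and transversality}\label{sec_perturbation}

This section compares the perturbed Chern--Simons functional with finite-dimensional models and proves that non-degenerate perturbations are generic.

\subsection{Preliminaries}
Fix a metric on $Y$, an invariant inner product on the Lie algebra $\frg$ of $G$, and an integer $k\ge3$. Let $\clC$ be the space of $L^2_k$ connections, and let $\clG$ be the $L^2_{k+1}$ gauge group modulo the center of $G$. A \emph{framing} is a point in the fiber over a base point $y_0$. The gauge equivalence classes of framed connections form a Hilbert manifold $\tB$ with a $\bG$--action, and a framing identifies $\Stab(B)\subset\clG$ with a stabilizer of this action. The framed flat connections form the compact real algebraic set
$$R=\Hom(\pi_1Y,G).$$
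On each bundle, the Chern--Simons functional $\CS$ is defined up to a constant by $\nabla\CS(B)=*F_B$.

A \emph{cylinder function} applies a smooth conjugation-invariant function on $G^m$ to the holonomies along $m$ based loops, and averages over a disk of parallel loops. Let $\clP$ be a Banach space of holonomy perturbations as in \cite[Section 3]{KM} or \cite[Section 4.2]{BZ}. It is a weighted $\ell^1$--span of a countable dense set of cylinder functions, and we regard its elements as functions on $\clC$. We use the following results of \cite[Section 3]{KM}.
\begin{itemize}
\item[(P1)] The gradient $\nabla\pi(B)$ is a smooth map from $\clP\times\clC$ to $L^2_k$, with derivatives bounded on bounded sets.
\item[(P2)] Its derivative in $B$ extends to a bounded symmetric operator on $L^2_j$ for $0\le j\le k$, which depends continuously on $(\pi,B)$.
\item[(P3)] $|\pi(B)|$ and $\|\nabla\pi(B)\|_{L^\infty}$ are bounded by a constant times $\|\pi\|_\clP$.
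\item[(P4)] The space of pairs $(\pi,[B])$ with $*F_B+\nabla\pi(B)=0$ is proper over $\clP$.
\end{itemize}
Their proofs use only Uhlenbeck compactness and estimates for parallel transport, so they apply to every compact group and every bundle.

We will need cut-off functions. Let $\clF$ be the algebra of functions $h(\pi_1,\dots,\pi_m)$ with $\pi_j\in\clP$ and $h\in C^\infty(\bR^m)$. A \emph{family} in $\clF$ is given by $f+\sum\varphi_j\pi_j$, where $f,\varphi_1,\dots,\varphi_m\in\clF$ are fixed and $(\pi_j)\in\clP^m$ is the parameter. By the chain rule and (P3), the properties (P1), (P2), (P4) hold for families. Closeness of perturbations always refers to the parameters of a family.

For $f\in\clF$, a connection is \emph{$f$--flat} if $*F_B+\nabla f(B)=0$. Let $N_f\subset\tB$ be the set of framed $f$--flat connections, so that $\clM_f=N_f/\bG$.

\begin{Lemma}\label{lem_abundance}
If $N\subset\tB$ is a compact invariant submanifold, possibly with boundary, then the restrictions of elements of $\clP$ are $C^2$--dense in the smooth invariant functions on $N$. In particular, $\clP$ separates gauge orbits.
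\end{Lemma}

\begin{proof}
Holonomies along based loops separate the points and the tangent vectors of $\tB$. Indeed, if all holonomies agree, or agree to first order, then comparing parallel transports along arcs from $y_0$ gives the required gauge transformation, or infinitesimal gauge transformation; see \cite[Section 4.2]{BZ}. By compactness, finitely many loops embed $N$ equivariantly in $G^m$. Extend the given function to an invariant function on $G^m$. The cylinder functions on thinner and thinner tubes around the loops converge to it in $C^2(N)$.
\end{proof}

\subsection{Hessians of perturbed flat connections}\label{subsec_hessian}
Let $\sH=*d_B+D\nabla f(B)$. On $0$--forms and $1$--forms with values in the adjoint bundle, define the self-adjoint operator
$$L_{B,f}=\begin{pmatrix}-1&d_B^*\\ d_B&\sH\end{pmatrix}.$$
The usual extended Hessian has $0$ in place of $-1$.

Suppose $B$ is $f$--flat. Then $\sH d_B=0$, so $L_{B,f}$ is the direct sum of $\sH$ on $\ker d_B^*$ and an operator on $\Omega^0\oplus\ima d_B$. The second operator is $-1$ on $H^0_B=\ker d_B$. Its other eigenvalues are $\frac12(-1\pm\sqrt{1+4s})$, where $s$ runs over the positive eigenvalues of $d_B^*d_B$. Thus
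$$\ker L_{B,f}=H^1_B:=\ker\sH\cap\ker d_B^*.$$
We call $B$ \emph{non-degenerate} if $H^1_B=0$, and we call $f$ non-degenerate if all $f$--flat connections are. Put
$$\nu(B)=[H^1_B]-[H^0_B]+[\frg]\in RO(\Stab B),\qquad z(B)=\dim\nu(B).$$
This is the class of the space $\ker\sH/\{d_B\xi:\xi(y_0)=0\}$.

Suppose $B$ is $f$--flat, $B'$ is $f'$--flat, and $K\subset\clG$ fixes both. Let
$$I_K(B,B')\in RO(K)$$
be the equivariant spectral flow of $L$ along the linear path from $(B,f)$ to $(B',f')$, as in \cite[Section 5.2]{BZ}. It counts the eigenspaces that pass from $(-\infty,0)$ to $[0,\infty)$, minus those that pass the other way. It is additive along paths and commutes with restriction.

Now fix an $f_0$--flat connection $B_0$. Choose $0<\gamma<1/2$ such that $L_{B_0,f_0}$ has no non-zero eigenvalue in $[-2\gamma,2\gamma]$. For $(B,f)$ near $(B_0,f_0)$, let $P$ be the spectral projection of $L_{B,f}$ to $(-\gamma,\gamma)$. As $(B,f)\to(B_0,f_0)$, it converges in norm to the projection to $H^1_{B_0}$, and the eigenvalues on its image tend to $0$. If $B$ is $f$--flat, then
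$$\ima P=E'\oplus E^-(B)\oplus H^1_B\oplus E^+(B).$$
Here $E^\pm(B)\subset\ker d_B^*$ are the positive and negative parts, and $E'\subset\Omega^0\oplus\ima d_B$. By the list of eigenvalues above, $L_{B,f}$ is positive on $E'$, and $\dim E'=\dim H^0_{B_0}-\dim H^0_B$. Hence
\begin{equation}\label{eqn_dimension}
\dim E^-(B)+\dim E^+(B)=z(B_0)-z(B).
\end{equation}
If $(B',f')$ is another such pair and $K$ fixes $B$ and $B'$, then
\begin{equation}\label{eqn_local_flow}
I_K(B,B')=[E^-(B)]-[E^-(B')].
\end{equation}
Extend $\sH$ by zero on $0$--forms, and let $q(a)=\langle\sH a,a\rangle$. Since $\sH$ commutes with $P$, we have, with $L^2$ norms,
\begin{equation}\label{eqn_gap}
|q(a)-q(Pa)|\le\gamma^{-1}\|(1-P)\sH a\|^2.
\end{equation}

Let $H=\Stab(B_0)$ and $V=H^1_{B_0}$, and write $\ker d_{B_0}^*=V\oplus V^\perp$. The next lemma corresponds to the index comparison in \cite[Section 5.5]{BZ}.

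\begin{Lemma}\label{lem_chart}
There are arbitrarily small closed balls $D\subset V$ and $D'\subset V^\perp$ such that the following holds in every family through $f_0$, for all $f$ sufficiently close to $f_0$.
\begin{enumerate}
\item There is a smooth $H$--equivariant section $\sigma_f:D\to B_0+D\times D'$, depending smoothly on $f$, that identifies the critical points of $F_f=(\CS+f)\circ\sigma_f$ with the $f$--flat connections in $B_0+D\times D'$. Moreover $\frac{d}{dt}|_{t=0}F_{f+t\pi}=\pi\circ\sigma_f$.
\item If $B=\sigma_f(v)$ is $f$--flat, then as representations of $\Stab(B)$,
$$\ker\Hess_vF_f/T_v(Hv)\cong H^1_B,\qquad \Hess^-_vF_f\cong E^-(B).$$
\end{enumerate}
\end{Lemma}

We call $B_0+D\times D'$ a \emph{chart}. By the slice theorem, its quotient by $H$ is a neighborhood of $[B_0]$, and the stabilizers of its points lie in $H$.

\begin{proof}
Let $\Pi$ be the orthogonal projection to $\ker d_{B_0}^*$. By the implicit function theorem and (P1), the equation $\Pi\nabla(\CS+f)\in V$ defines a section $\sigma_f$ over a ball chosen in terms of $f_0$ alone. The gradient of $F_f$ is $\Pi\nabla(\CS+f)$. The slice is transverse to the gauge orbits, so this vanishes exactly at the $f$--flat connections. The formula for the derivative holds because the variation of $\sigma_f$ lies in $V^\perp$. This proves (1).

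For (2), the Hessian of $F_f$ is the restriction of $q$ to
$$X=\{a\in\ker d_{B_0}^*:\Pi\sH a\in V\},$$
the tangent space of the image of $\sigma_f$. This space is close to $V$, so $P:X\to\ima P$ is an equivariant isomorphism. Let $a\in X$ and $b=\sH a$. Since $d_B^*b=0$, we have
$$\|(1-\Pi)b\|\le C\|d_{B_0}^*b\|\le C'\|B-B_0\|_{C^0}\|b\|.$$
In particular, $\Pi b=0$ implies $b=0$. So the kernel of $q|_X$ is $\ker\sH\cap\ker d_{B_0}^*$. By the slice theorem, its quotient by the tangent space of the $H$--orbit is $\ker\sH/\ima d_B\cong H^1_B$.

Since $\Pi b\in V$, the same estimate gives $\|(1-P)b\|\le\|Pb\|$ on a small chart. We may also assume that the eigenvalues on $\ima P$ are at most $\gamma/2$ in absolute value. Let $a^\pm$ be the components of $Pa$ in $E^\pm(B)$. Then \eqref{eqn_gap} gives
$$|q(a)-q(a^+)-q(a^-)|\le\gamma^{-1}\|\sH Pa\|^2\le\tfrac12\big(q(a^+)-q(a^-)\big).$$
Therefore $q|_X$ is negative definite on the preimage of $E^-(B)$, and is non-negative on the preimage of the other summands. This proves (2).
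\end{proof}

\subsection{Transversality}
For a closed ball $Q\subset Y$, let $\clP_Q$ be a space of holonomy perturbations built from loops in $Y-Q$.

\begin{Lemma}\label{lem_generic}
For every $f\in\clF$, the set of $\pi\in\clP$ such that $f+\pi$ is non-degenerate is open and dense. The non-degenerate elements of $\clP_Q$ are dense in $\clP_Q$.
\end{Lemma}

\begin{proof}
Openness follows from (P2) and (P4). For density, we make finitely many arbitrarily small changes to $f$. Cover $\clM_f$ by finitely many charts. This shows that only finitely many conjugacy classes of stabilizers occur for nearby perturbations. List them as $H_1,H_2,\dots$, with each group before its proper subgroups.

Suppose that the critical orbits of types $H_1,\dots,H_{j-1}$ are non-degenerate; this condition is open. These orbits are isolated, so those of type $H=H_j$ form a compact set. Cover it by finitely many charts centered at orbits of type $H$. For nearby perturbations, all critical orbits of type $H$ lie in these charts, and they are the critical points of $F_f$ on the fixed sets $D^H$. By Lemmas \ref{lem_abundance} and \ref{lem_chart}(1), the differential of $F_{f+\pi}|_{D^H}$ is transverse to zero as $\pi$ varies near $0$ in a suitable finite-dimensional space. By Sard's theorem, we may therefore assume that there are finitely many critical orbits of type $H$, each with $(H^1_B)^H=0$.

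Take a chart centered at one of them. The origin is its only point of type $H$, and is critical for every invariant function. Choose $\pi$ with $\pi\circ\sigma_f$ close to $|v|^2$ in $C^2$. Then
$$\Hess_0F_{f+t\pi}=t\Hess_0(\pi\circ\sigma_f)+O(t^2)$$
is positive definite for small $t>0$. Treating the orbits one at a time completes the induction step.

For $\clP_Q$, take $y_0\notin Q$. A critical point $B$ is flat on $Q$, and elements of $\ker\sH$ are $d_B$--closed on $Q$. Since $Q$ and $\partial Q$ are connected and simply connected, parallel gauge transformations on $Y-Q$ extend to $Y$, and so do primitives of elements of $\ker\sH$. Thus the holonomies of loops in $Y-Q$ are injective on the orbit of $B$ and on the tangent space of $\bG\times_H\sigma_f(D)$ at $B$. They embed this manifold when $D$ is small. This is the only case of Lemma \ref{lem_abundance} used above.
\end{proof}

\section{Casson invariants for closed $3$--manifolds}\label{sec_casson}

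This section proves Theorems \ref{thm_integer} and \ref{thm_real}.

\subsection{Index of flat connections}
Let $E$ be a flat Euclidean bundle of rank $N$, with twisted Betti numbers $h^i$. Let $\eta(E)$ be the eta invariant of $(\xi,a)\mapsto(d^*a,\,d\xi+*da)$ with coefficients in $E$, counted with real multiplicities. Put
$$\rho(E)=\eta(E)-N\eta(\bR),\qquad r(E)=-\tfrac12\big(\rho(E)+h^1-h^0+N\big).$$
These numbers do not depend on the metric \cite{APS}. Note that $r(\bR)=-b_1(Y)/2$.

We use the index theorem of \cite{APS} for the operator $d^*\oplus d^+$ coupled to a real bundle of rank $N$. Its index density is $-2p_1$ plus $N$ times the untwisted density. Applied to a cylinder, it shows that for two flat connections $A,A'$ on $E$, the spectral flow of $L$ is
\begin{equation}\label{eqn_APS}
I(A,A')=r(A)-r(A')-2\int_{[0,1]\times Y}p_1.
\end{equation}

Suppose $E$ is oriented. Any finite collection of oriented or complex bundles on $Y$ extends over some oriented $4$--manifold bounded by $Y$, because $H_3(\,\cdot\,;\bZ)$ vanishes for products of the spaces $BSO(N)$ and $BU(N)$. Let $p(E)\in\bR/\bZ$ be the integral of the form $p_1$ over an extension of $E$, and define
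$$\mu(E)=r(E)-N\,r(\bR)+2p(E)\in\bR/2\bZ.$$
Subtracting $N$ times the untwisted index formula from the twisted one shows that $\mu(E)\in\bZ/2$. The invariant $\mu$ is additive under direct sums. It vanishes on trivial bundles. It also vanishes on flat complex bundles, since all the indices and dimensions involved are then even. For non-orientable $E$, define $p$ and $\mu$ using $E\oplus\det E$. By \eqref{eqn_APS},
\begin{equation}\label{eqn_mu}
\mu(A)-\mu(A')\equiv I(A,A')\pmod 2.
\end{equation}

Now let $A$ be a flat $G$--connection with stabilizer $H$. Its adjoint bundle $\frg_A$ is the sum of flat isotypic subbundles $E_W$, indexed by the irreducible representations $W$ of $H$. Define
$$\epsilon(A)=(-1)^{\mu(\frg_A)},\qquad r(A)=\sum_W\frac{r(E_W)}{\dim W}\,[W]\in RO(H)\otimes\bR.$$
For $K\subset H$, the same formula with $K$--isotypic subbundles gives $r(A)|_K$. Indeed, both are obtained from the eta series in which each eigenspace is counted as a representation.

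\begin{Lemma}\label{lem_delta}
There exists $\delta>0$ with the following property. Suppose $A,A'$ are flat connections on one bundle, both fixed by $K\subset\clG$, and $\|A-A'\|_{C^0}<2\delta$. Then
$$I_K(A,A')=r(A)|_K-r(A')|_K.$$
Moreover, when given the same framing, $A$ and $A'$ lie in the same component of the fixed set $R^K$.
\end{Lemma}

\begin{proof}
The set $\Hom(\pi_1Y,\mathrm O(N))$ has finitely many components, each connected by piecewise smooth paths. The form $p_1$ vanishes on the cylinder defined by a smooth path of flat connections. Hence $p$ takes finitely many values on flat bundles of rank at most $\dim G$. Apply \eqref{eqn_APS} to a $K$--isotypic subbundle and the linear path from $A$ to $A'$. The integral is $O(\delta^3)$, and modulo $\bZ$ it lies in a fixed finite set. So it vanishes if $\delta$ is small.

For the last statement, we may enlarge $K$ to the stabilizer of the pair $(A,A')\in R\times R$. Since $R\times R$ lies in a compact $\bG$--manifold, finitely many conjugacy classes of such $K$ occur. For each of them, $R^K$ has finitely many components, and these are a positive distance apart in an invariant metric.
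\end{proof}

Let $C$ be a component of $R^K$. A path in $C$ is a path of representations into the subgroup of $G$ fixed by $K$, so it lifts to a path of $K$--invariant flat connections. By Lemma \ref{lem_delta} and \eqref{eqn_mu}, for all $A,A'\in C$ we have
\begin{equation}\label{eqn_coset}
r(A)|_K-r(A')|_K\in RO(K),\qquad \epsilon(A)\epsilon(A')=(-1)^{\dim r(A)-\dim r(A')}.
\end{equation}
By \eqref{eqn_APS} and compactness, $r$ is bounded on flat bundles of bounded rank. Hence $r(A)|_K$ takes only finitely many values on $C$.

\begin{Definition}
An \emph{equivariant index} is a triple $\iota=(K,C,s)$, where $K\subset\bG$, the set $C$ is a component of $R^K$, and $s\in r(A)|_K+RO(K)$ for $A\in C$. Its sign is
$$\epsilon(\iota)=\epsilon(A)(-1)^{\dim s-\dim r(A)}.$$
For $V\in RO(K)$, put $\iota+V=(K,C,s+V)$. For $K'\subset K$, put $\iota|_{K'}=(K',C',s|_{K'})$, where $C'\supset C$.
\end{Definition}

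By \eqref{eqn_coset}, these notions do not depend on $A$. They do not involve the metric, and $\bG$ acts on the set of indices by conjugation.

\subsection{Index of perturbed flat connections}
An \emph{anchor} of a connection $B$ is a flat connection $A$ such that $\Stab(B)\subset\Stab(A)$ and $\|A-B\|_{C^0}<\delta$.

\begin{Lemma}
There exists $\varepsilon_0>0$ such that every connection with $\|F_B\|_{L^\infty}<\varepsilon_0$ has an anchor.
\end{Lemma}

\begin{proof}
Take a sequence of connections whose curvatures tend to zero uniformly, and let $p>3$. By Uhlenbeck compactness and the slice theorem in $L^p_1$ (see \cite{Weh}), a subsequence is gauge equivalent to a sequence that converges in $L^p_1$ to a flat connection $A$ and lies in the slice at $A$. The stabilizers of its terms eventually fix $A$, and the convergence is uniform. In the gauge of a term $B$, the equations $F_A=0$ and $d_B^*(A-B)=0$ show that $A$ is of class $L^2_k$. So these terms have anchors.
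\end{proof}

We call $f\in\clF$ \emph{small} if $\sup_B\|\nabla f(B)\|_{L^\infty}<\varepsilon_0$. The small elements of $\clP$ form a convex open set.

\begin{Definition}
Suppose $f$ is small and $B$ is a framed $f$--flat connection with stabilizer $H$. Let $A$ be an anchor of $B$, and let $C$ be its component in $R^H$. Define
\begin{gather*}
r(B)=r(A)|_H+I_H(B,A),\qquad \ind B=(H,C,r(B)),\\
\epsilon(B)=\epsilon(\ind B),\qquad \rho(B)=-2r(B)-\nu(B).
\end{gather*}
\end{Definition}

By Lemma \ref{lem_delta}, these do not depend on the anchor. They are gauge invariant, and a change of framing conjugates them. On the trivial bundle, $\epsilon(B)$ is the parity of the spectral flow of $L$ from $B$ to the trivial connection.

An anchor of $B_0$ is an anchor of every connection in a small chart at $B_0$. So by \eqref{eqn_local_flow} and Lemma \ref{lem_chart}, an $f$--flat connection $B=\sigma_f(v)$ in such a chart satisfies
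\begin{equation}\label{eqn_index_chart}
\ind B=(\ind B_0)|_{\Stab(v)}+\Hess^-_vF_f.
\end{equation}

\subsection{Comparison of weighted counts}
Let $w$ be a conjugation-invariant function from the set of indices to an abelian group. For $\iota=(K,C,s)$, define a homomorphism $\phi_\iota$ on $\clU(K)$ by $\phi_\iota([K/K'])=w(\iota|_{K'})$. Then $\phi_\iota\circ\Ind_{K'}^K=\phi_{\iota|_{K'}}$.

\begin{Definition}
We call $w$ a \emph{weight} if, for all $\iota=(K,C,s)$ and $V\in RO(K)$,
\begin{equation}\label{eqn_weight}
w(\iota+V)=\phi_\iota(e(V)).
\end{equation}
\end{Definition}

\begin{Theorem}\label{thm_invariance}
For every weight $w$, the sum
$$W(\pi)=\sum_{[B]\in\clM_\pi}w(\ind B)$$
is the same for all small non-degenerate $\pi\in\clP$. It does not depend on $\clP$, on the metric, or on the inner product on $\frg$.
\end{Theorem}

\begin{proof}
The sum $W(f)$ makes sense for all small non-degenerate $f\in\clF$. By Lemma \ref{lem_chart} and \eqref{eqn_index_chart}, it is finite and is locally constant in families. Fix a small $\pi_0\in\clP$, possibly degenerate. We show that $W(\pi)=W(\pi')$ for non-degenerate $\pi,\pi'$ near $\pi_0$. The first statement then follows from Lemma \ref{lem_generic} and convexity. The idea is to pass from $\pi$ to $\pi'$ one chart at a time.

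Choose charts $B_j+D_j\times D_j'$, $1\le j\le m$, centered at $\pi_0$--flat connections, such that the images $U_j$ of the interiors of $B_j+\frac12D_j\times D_j'$ cover $M=\clM_{\pi_0}$. The algebra $\clF$ separates the points of the compact set $M$ and is closed under composition with smooth functions. Hence there are $\varphi_j\in\clF$ such that $\sum\varphi_j=1$ near $M$, and $\varphi_j$ vanishes on an open neighborhood $O_j$ of $M-U_j$. Put
$$f_j=\pi+(\varphi_1+\dots+\varphi_j)(\pi'-\pi),\qquad 0\le j\le m.$$
If $\pi,\pi'$ are close to $\pi_0$, then by (P4) all critical orbits of these functions, and of their convex combinations, are close to $M$. In particular $W(f_0)=W(\pi)$ and $W(f_m)=W(\pi')$. By Lemma \ref{lem_generic}, we can add one element of $\clP$ to both $\pi$ and $\pi'$ so that every $f_j$ is non-degenerate, without changing $W(\pi)$ or $W(\pi')$.

Consider the linear path from $f_{j-1}$ to $f_j$. Its critical orbits lie in $U_j\cup O_j$. On $O_j$ the path is constant, so the critical orbits there and their indices do not change. These orbits are finite in number. Hence there is a ball $D$ between $\frac12D_j$ and $D_j$ whose boundary contains no critical point of $F_f$ for any $f$ on the path. By \eqref{eqn_index_chart} and \eqref{eqn_weight}, the orbits over $D$ contribute
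$$\phi_{\ind B_j}\big(\deg F_f|_D\big)$$
to $W(f)$ for $f=f_{j-1},f_j$. Proposition \ref{prop_degree} now gives $W(f_{j-1})=W(f_j)$.

The direct sum of two choices of $\clP$ is another choice, so $\clP$ plays no role. Finally, $\delta$ and $\varepsilon_0$ can be chosen locally uniformly in the metric and the inner product. Under a small change of these data, a small non-degenerate $\pi$ remains so. Its critical orbits move continuously and keep their stabilizers and anchors. The kernels at both ends of the path defining $I_H(B,A)$ keep their dimensions, so the indices do not change. Thus $W$ is locally constant on a connected space of choices.
\end{proof}

We also need to compute $W$ in the Morse--Bott case. Call $\pi$ \emph{clean} if $F_\pi$ is constant near the center of every chart. Then $N_\pi$ is a closed $\bG$--manifold, of dimension $z(B)$ at $B$. Non-degenerate perturbations are clean, and $Y$ is clean exactly when $\pi=0$ is.

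\begin{Proposition}\label{prop_clean}
Suppose $\pi\in\clP$ is small and clean. Then $(\ind B)|_K$ is locally constant on $N_\pi^K$ for every $K$. For any finite $\bG$--CW structure on $N_\pi$, the invariant of Theorem \ref{thm_invariance} equals
$$\sum_c(-1)^{|c|}w(\ind B_c),$$
where $B_c$ is a point in the open cell $c$.
\end{Proposition}

\begin{proof}
A point of $N_\pi^K$ near $B_0\in N_\pi^K$ can be moved into the chart at $B_0$ by the identity component of the centralizer of $K$. So the first statement follows from \eqref{eqn_index_chart}.

For a finite $\bG$--complex $X$ with an equivariant map to $N_\pi$, define
$$\chi_w(X)=\sum_c(-1)^{|c|}w\big((\ind B_c)|_{\bG_c}\big),$$
where $B_c$ is the image of a point of $c$. By the first statement, each term depends only on the stabilizer $K$ of that point and on the component of $X^K$ containing it. The signed count of cells with such a label is a coefficient of the universal equivariant Euler characteristic. This is additive and homotopy invariant \cite[Section 5]{Luc}, and hence so is $\chi_w$.

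By Lemma \ref{lem_abundance}, there is $g\in\clP$ whose restriction to $N_\pi$ is $\bG$--Morse. In each chart,
$$F_{\pi+tg}=\text{const}+t\,g\circ\sigma_\pi+O(t^2)$$
in $C^2$. For small $t>0$, the perturbation $\pi+tg$ is therefore non-degenerate, and its critical orbits correspond to the critical orbits $[B]$ of $g|_{N_\pi}$. By \eqref{eqn_index_chart}, their indices are $\ind B+V_B$, where $V_B=\Hess^-_B(g|_{N_\pi})$. The weight of this index is $\phi_{\ind B}(1-[S(V_B)])$, which is the contribution of the handle at $[B]$ to $\chi_w(N_\pi)$. Hence $W(\pi+tg)=\chi_w(N_\pi)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_integer}}
The next lemma describes all weights. It requires no compatibility between the choices made for different subgroups, and this is what allows integer values.

\begin{Lemma}\label{lem_weights}
For every pair $(K,C)$, choose an index $\iota_0(K,C)=(K,C,s_0)$ and an element of a fixed abelian group, invariantly under conjugation. Then there is a unique weight that takes the chosen values on the chosen indices.
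\end{Lemma}

\begin{proof}
We use induction on the conjugacy class of $K$. Suppose $w$ is defined and satisfies \eqref{eqn_weight} for the proper subgroups of $K$. Write $\iota_0=\iota_0(K,C)$. Then $\phi_{\iota_0}$ is defined, and we have to set $w(\iota_0+V)=\phi_{\iota_0}(e(V))$. This is invariant under conjugation. We claim that
$$\phi_{\iota_0+V}(x)=\phi_{\iota_0}(e(V)\,x)\qquad\text{for all }x\in\clU(K).$$
For $x=1$ this is the definition. For $x=[K/K']$ with $K'\neq K$, the right-hand side is $\phi_{\iota_0|_{K'}}(e(V|_{K'}))$ by \eqref{eqn_frob}. This equals $w((\iota_0+V)|_{K'})$ by the induction hypothesis, which proves the claim. Taking $x=e(V')$ gives \eqref{eqn_weight} for $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_integer}]
Let
\begin{equation}\label{eqn_min}
s_0(K,C)=\min_{A\in C}\,r(A)|_K,
\end{equation}
where the minimum is taken separately for the coefficient of each irreducible representation. It exists because $r(A)|_K$ takes finitely many values. By \eqref{eqn_coset}, it defines an index $\iota_0(K,C)$. Let $w$ be the weight with values in $\clU(\bG)$ such that
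$$w(\iota_0(K,C))=\epsilon(\iota_0(K,C))\,[\bG/K].$$
Since $e(V)$ is $\pm1$ plus a combination of proper subgroups, Part (1) holds. If $K$ is trivial, then $e(V)=(-1)^{\dim V}$, so $w(\iota)=\epsilon(\iota)[\bG/\{1\}]$. Thus $\tau_G(Y)=W(\pi)$. All the definitions are natural under orientation-preserving diffeomorphisms, so Lemma \ref{lem_generic} and Theorem \ref{thm_invariance} give the main statement.

If $Y$ is clean, then $r(A)|_K$ is constant on $C$ by Proposition \ref{prop_clean}. So $w(\ind A)=\epsilon(A)[\bG/\Stab A]$ for every flat $A$. The same proposition gives
\begin{equation}\label{eqn_tau_clean}
\tau_G(Y)=[R_+]-[R_-],\qquad R_\pm=\{A\in R:\epsilon(A)=\pm1\},
\end{equation}
which is Part (2).
\end{proof}

\begin{remark}\label{rem_variants}
A weight remains a weight if it is set to zero outside a union of components of $R/\bG$. So each principal bundle, and each component of the flat moduli space, has its own invariant.

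One can also replace $s_0$ by $s_0+\lfloor\frac12(s_1-s_0)\rfloor$, where $s_1=\max_{A\in C}(r(A)+[H^1_A])|_K$ and all operations are taken coefficient by coefficient. This gives a second invariant with integer coefficients, which follows the normalization of \cite{BHK}.
\end{remark}

\subsection{Proof of Theorem \ref{thm_real}}
For $\iota=(K,C,s)$, put $w(\iota)=\epsilon(\iota)\Ind_K^\bG u^s\in\hU(\bG)$. By \eqref{eqn_frob}, we have $\phi_\iota(x)=\epsilon(\iota)\Ind_K^\bG(u^sx)$. Since $e(V)=(-1)^{\dim V}u^V$, the function $w$ is a weight. By Theorem \ref{thm_invariance},
\begin{equation}\label{eqn_Lambda}
\Lambda_G(Y):=\sum_{[B]\in\clM_\pi}\epsilon(B)\Ind_{\Stab(B)}^\bG u^{r(B)}
\end{equation}
is an invariant.

Let $B$ be non-degenerate with stabilizer $H$. Up to a trivial representation, $H^0_B$ is $\frh$, so $r(B)+\frg/2$ is $\frh/2-\rho(B)/2$. By \eqref{eqn_frob} and Lemma \ref{lem_integral},
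\begin{equation}\label{eqn_lambda_integral}
\lambda_G(Y)=\int_\bG u^{\frg/2}\,\Lambda_G(Y).
\end{equation}
This proves the invariance of $\lambda_G$.

Now replace $(Y,\pi)$ by $(-Y,-\pi)$, and mark the new quantities with primes. The critical points are unchanged and $\sH'=-\sH$. So $-L'$ is conjugate to the operator obtained from $L$ by changing the entry $-1$ to $+1$. At a critical point, this change moves $H^0_B$ from the negative to the positive spectrum and causes no other crossing. Hence
$$I'_H(B,A)=-I_H(B,A)-\nu(B)+\nu(A)|_H.$$
For flat $A$, both $\rho$ and $p$ change sign. Therefore $r'(B)=-r(B)-\nu(B)$, that is, $\rho'(B)=-\rho(B)$.

If $G$ is connected, then the adjoint bundle is oriented, and the definition of $\mu$ gives
$$\epsilon'(B)\epsilon(B)=(-1)^{z(B)+b_1(Y)\dim G}.$$
For non-degenerate $B$ we have $z(B)=\dim\bG-\dim H$. The formula for $\lambda_G(-Y)$ now follows from \eqref{eqn_parity}. \qed

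\section{Connected sums}\label{sec_sum}

This section proves Part (1) of Theorem \ref{thm_sum}. The main step is the additivity of the equivariant index.

\subsection{The framed critical set}
For $i=1,2$, choose a closed ball $Q_i\subset Y_i$ and a smaller concentric ball $Q_i'$. Form $Y=Y_1\#Y_2$ by a modification inside the $Q'_i$, leaving the metrics unchanged elsewhere. The neck $Q=Q_1\#Q_2$ is simply connected. Place the base points in $Q_i'$ and in $Q_1'\#Q_2'$. Take small $\pi_i\in\clP_{Q_i}$, and let $\pi=\pi_1+\pi_2$. After enlarging $\clP$, this is a holonomy perturbation on $Y$.

A $\pi$--flat connection is flat on $Q$, so a framing trivializes it there. Cutting and gluing give an equivariant homeomorphism
$$N_\pi\cong N_{\pi_1}\times N_{\pi_2}.$$
Write $B=B_1\#B_2$, and let $K=\Stab(B)=\Stab(B_1)\cap\Stab(B_2)$. Every class in $\ker\sH/\{d_B\xi:\xi(y_0)=0\}$ has a representative that vanishes on $Q$, which is unique up to $d_B\xi$ with $\xi|_Q=0$. The same holds on $Y_i$. Hence
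\begin{equation}\label{eqn_nu_sum}
\nu(B)=\nu(B_1)|_K+\nu(B_2)|_K.
\end{equation}
If the $\pi_i$ are clean, then $N_\pi$ is a topological manifold of dimension $z(B)$ near $B$. It lies in the manifold $\bG\times_K\sigma_\pi(D)$, which has the same dimension. By invariance of domain, $\pi$ is clean.

\subsection{Additivity of the index}

\begin{Lemma}\label{lem_additive}
If $\pi_1,\pi_2$ are sufficiently close to $0$, then for all $B\in N_\pi$,
$$r(B)=r(B_1)|_K+r(B_2)|_K,\qquad\epsilon(B)=\epsilon(B_1)\epsilon(B_2).$$
\end{Lemma}

\begin{proof}
\textbf{Step 1.} Suppose $\pi_1=\pi_2=0$. Attaching a $1$--handle gives a cobordism from $Y_1\sqcup Y_2$ to $Y$, and the flat bundles extend over it. Its ordinary and twisted intersection forms vanish, because its second cohomology injects into that of $Y_1\sqcup Y_2$. By the signature theorem for flat bundles \cite{APS}, $\rho$ is additive on each $K$--isotypic subbundle. The invariant $p$ is additive because the form $p_1$ vanishes on the cobordism. The statement follows from \eqref{eqn_nu_sum} and the additivity of $b_1$.

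\textbf{Step 2.} Suppose the lemma fails along a sequence with $\pi_i\to0$. Pass to a subsequence. By (P4) and the slice theorem, we may assume that $B_i$ converges to a flat connection $A_i$, that $\Stab(B_i)\subset\Stab(A_i)$, and that the framings converge. Both $B_i$ and $A_i$ are flat on $Q_i$. Comparing their parallel transports from the base point gives a gauge transformation on $Q_i$ that tends to the identity and commutes with $\Stab(B_i)$. By cutting off its logarithm, we may arrange that $B_i=A_i$ near $Q_i'$.

Glue $A_1$ and $A_2$ using the framings of $B_1$ and $B_2$. This gives a flat connection $A$, fixed by $K$, which is eventually an anchor of $B$. After identifying the glued bundles, $A$ and $B$ converge to the same flat connection $A_\infty$. Define $E^\pm(B)$ and $E^\pm(A)$ relative to $A_\infty$, and $E^\pm(B_i)$ relative to $A_i$. By \eqref{eqn_nu_sum} we have $z(A)=z(A_\infty)$, so $E^\pm(A)=0$ by \eqref{eqn_dimension}. By Step 1 and \eqref{eqn_local_flow}, it is enough to show that eventually
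$$E^\pm(B)\cong E^\pm(B_1)\oplus E^\pm(B_2)$$
as representations of $K$. By \eqref{eqn_dimension} and \eqref{eqn_nu_sum}, the total dimensions over the two signs agree. So it suffices to embed the right-hand side in the left-hand side for each sign.

\textbf{Step 3.} Fix a sign, and let $e=(e_1,e_2)$ with $e_i\in E^\pm(B_i)$. All constants below are uniform along the sequence. On $Q_i$, the connection is trivial and $\sH=*d$. Since $e_i$ is coclosed, the Poincar\'e lemma gives $\alpha_i$ on $Q_i$ with $*d\alpha_i=e_i$ and $\|\alpha_i\|_{L^2_1}\le C\|e_i\|$. Take a fixed cut-off function $\beta_i$, supported in the interior of $Q_i$ and equal to $1$ near $Q_i'$. Put
$$a_i=\sH^{-1}e_i-\beta_i\alpha_i,$$
where the inverse is taken on $E^\pm(B_i)$. Then $\sH a_i=e_i-*d(\beta_i\alpha_i)$ vanishes near $Q_i'$, and
$$\|\sH a_i\|\le C\|e_i\|,\qquad q(a_i)=\langle\sH^{-1}e_i,e_i\rangle+O(\|e_i\|^2).$$
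Since $a_i$ is closed near $Q_i'$, we can subtract a term $d_{B_i}\xi_i$ to make it vanish there. This changes neither $\sH a_i$ nor $q(a_i)$. Now $a=a_1+a_2$ is a $1$--form on $Y$. All the choices can be made linear and $K$--equivariant in $e$.

On $Y$ we have $\sH a=\sH a_1+\sH a_2$ and $q(a)=q(a_1)+q(a_2)$. By \eqref{eqn_gap},
$$q(Pa)=\langle\sH^{-1}e_1,e_1\rangle+\langle\sH^{-1}e_2,e_2\rangle+O(\|e\|^2).$$
The eigenvalues on $E^\pm(B_i)$ tend to zero. Hence, far enough along the sequence, $\pm q(Pa)>0$ for all $e\ne0$. The map that sends $e$ to the component of $Pa$ in $E^\pm(B)$ is therefore injective, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sum}, Part (1)]
By Lemma \ref{lem_generic}, choose non-degenerate $\pi_i\in\clP_{Q_i}$ to which Lemma \ref{lem_additive} applies. Then $\pi$ is clean, and $N_\pi$ is the disjoint union of the manifolds $\bG/\Stab(B_1)\times\bG/\Stab(B_2)$. By Proposition \ref{prop_clean} and Lemma \ref{lem_additive}, such a manifold contributes
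$$\epsilon(B_1)\epsilon(B_2)\sum_c(-1)^{|c|}\Ind_{\bG_c}^\bG\big(u^{r(B_1)}|_{\bG_c}\cdot u^{r(B_2)}|_{\bG_c}\big)$$
to $\Lambda_G(Y)$. By \eqref{eqn_product}, this is the product of the contributions of $B_1$ and $B_2$ to \eqref{eqn_Lambda}. So $\Lambda_G$ is multiplicative, and it determines $\lambda_G$ by \eqref{eqn_lambda_integral}.

If $Y_1,Y_2$ are clean, take $\pi_i=0$. Then $Y$ is clean, and the formula for $\tau_G$ follows from \eqref{eqn_tau_clean} and the multiplicativity of $\epsilon$.
\end{proof}

\section{Computations and examples}\label{sec_examples}

We now take $G=\U(n)$ or $\SU(n)$, so that $\bG=\PU(n)$.

On an integer homology sphere, the two groups give the same invariants. To see this, pull back a small non-degenerate perturbation from $\PU(n)$ to both groups. A critical $\U(n)$--connection then has flat, and hence trivial, determinant, so the framed critical sets agree. The adjoint bundles differ by a trivial line bundle, for which $h^1$, $r$ and $\mu$ vanish.

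\subsection{The generating series}
Let $T\subset\PU(n)$ be the diagonal torus. For a partition $\frp$ of the set $\{1,\dots,n\}$, let $T_\frp$ be the subtorus on which the entries in each block agree, and let $x_\frp=[T/T_\frp]$. Write $x_{ij}$ for the class $x_\alpha$ of the root $(i,j)$. The product of the $x_{ij}$ over the edges of a graph is $x_\frp$ if the graph is a forest with components $\frp$, and is zero otherwise.

For a sequence $a=(a_m)_{m\ge1}$ of real numbers, put
$$X_n(a)=\sum_\frp\Big(\prod_{b\in\frp}a_{|b|}\Big)x_\frp,\qquad \psi_a(x)=\sum_{m\ge1}\frac{a_m}{(m-1)!}\,x^m.$$
Then $\kappa(X_n(a))=a_n$. The map $a\mapsto S_a(z):=\psi_a^{-1}(z)/z$ is a bijection from the sequences with $a_1\ne0$ to the units of $\bR[[z]]$.

\begin{Lemma}\label{lem_trees}
If $S_c=S_aS_{a'}$, then $X_n(c)=X_n(a)X_n(a')$ for all $n$.
\end{Lemma}

\begin{proof}
Two partitions $\frp,\frp'$ define a bipartite graph, whose vertices are their blocks and whose edges are $1,\dots,n$. The product $x_\frp x_{\frp'}$ vanishes unless this graph is a forest, in which case it is the class of the partition into components. Hence $X_n(a)X_n(a')=X_n(c)$, where $c_m$ is a sum over bipartite trees with $m$ labeled edges. A vertex of degree $j$ has weight $a_j$ or $a_j'$ according to its color.

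Cut such a tree at the edge labeled $m$. The exponential generating series $y,y'$ of the two branches satisfy
$$y=\frac{\psi_a(xy')}{xy'},\qquad y'=\frac{\psi_{a'}(xy)}{xy},\qquad \psi_c(x)=xyy'.$$
Put $z=xyy'$. Then $\psi_a^{-1}(z)\,\psi_{a'}^{-1}(z)=x^2yy'=z\,\psi_c^{-1}(z)$, so $S_c=S_aS_{a'}$.
\end{proof}

\begin{Lemma}\label{lem_sinh}
We have $n!\,\Delta_{\PU(n)}^{-1}=X_n(s)$, where $S_s(z)=2\sinh(z/2)/z$.
\end{Lemma}

\begin{proof}
Let $\Phi_n=[\PU(n)/T]|_T$, so that $\Delta_{\PU(n)}^{-1}=u^{\frg/2}/\Phi_n$. By Cayley's formula, $u^{\frg/2}=\prod_{i<j}(1-\frac12x_{ij})$ equals $X_n(c)$ with $c_m=m^{m-2}(-\frac12)^{m-1}$. The functional equation of the rooted tree series gives $S_c=e^{z/2}$.

The class $\Phi_n/n!$ is the average, over all permutations, of the product of $1-x_{ij}$ over the inversions. The relative orders of a random permutation on disjoint blocks are independent. So $\Phi_n/n!$ has the form $X_n(a)$, with $a$ independent of $n$. By Lemma \ref{lem_trees}, $n!/\Phi_n=X_n(d)$ for some sequence $d$.

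To find $d$, consider the polynomials $g_n(t)=\int_{\U(n)}u^{-t\,\bC^n}$, with $g_0=1$. Let $y_i$ be the class $x_\alpha$ of the $i$--th coordinate character of the torus of $\U(n)$. Then
$$g_n(t)=\frac1{n!}\,\kappa\Big(X_n(d)\prod_{i=1}^n(1+ty_i)\Big)=\frac{d_n}{(n-1)!}\,t+O(t^2).$$
Since $e(\bC^n)=1-[\U(n)/\U(n-1)]$, Lemma \ref{lem_integral} gives $g_n(t-1)=g_n(t)-g_{n-1}(t)$. Together with $g_n(0)=0$, this yields $g_n(t)=\binom{t+n-1}{n}$. Hence $d_n/(n-1)!=1/n$. So $\psi_d=-\log(1-x)$ and $S_d=(1-e^{-z})/z$. The statement follows from Lemma \ref{lem_trees}.
\end{proof}

\begin{Lemma}\label{lem_factor}
There is a sequence $a(Y)$ such that $\Lambda_{\U(n)}(Y)|_T=X_n(a(Y))$ for all $n$.
\end{Lemma}

\begin{proof}
Let $\pi$ be non-degenerate and close to $0$. By \eqref{eqn_mackey},
$$\Lambda_{\U(n)}(Y)|_T=\sum_c(-1)^{|c|}\epsilon(B_c)\Ind_{T_c}^T\big(u^{r(B_c)}|_{T_c}\big),$$
where $c$ runs over the $T$--cells of $N_\pi$. Each $T_c$ is the subtorus of a partition, and the non-trivial characters in $r(B_c)|_{T_c}$ are restrictions of roots. So the sum is a combination of the $x_\frp$. The coefficient of $x_\frp$ involves only the cells fixed by $T_\frp$ and the $T_\frp$--invariant part of $r(B_c)$.

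A framed connection fixed by $T_\frp$ is the same as a framed connection for the group $G_\frp=\prod_{b\in\frp}\U(|b|)$. It is $\pi$--flat if and only if it is critical for the restriction of $\pi$ to $G_\frp$--connections. Its operator $L$ for $G_\frp$ is the $T_\frp$--invariant part of its operator for $\U(n)$. The remaining part is complex linear, so it does not affect $\epsilon$. Hence the coefficient of $x_\frp$ is obtained by restricting $\Lambda_{G_\frp}(Y)$ to the maximal torus $T/T_\frp$ and applying $\kappa$.

By Theorem \ref{thm_invariance}, we may compute this number with a sum of non-degenerate perturbations for the factors of $G_\frp$. The critical set, the torus and the sign are then products over the factors, and $r$ is a sum. So the number is $\prod_ba_{|b|}(Y)$, where $a_m(Y)=\kappa(\Lambda_{\U(m)}(Y)|_T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sum}, Part (2)]
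For a rational homology sphere, $a_1(Y)=|H_1(Y;\bZ)|\ne0$. By \eqref{eqn_lambda_integral} and the last two lemmas,
$$n!\,\lambda_n(Y)=\kappa\big(X_n(s)\,X_n(a(Y))\big).$$
Lemma \ref{lem_trees} gives $\psi_Y^{-1}(z)/z=S_sS_{a(Y)}$, that is, $S_Y=S_{a(Y)}$. This series is multiplicative by Part (1) and Lemma \ref{lem_trees}.
\end{proof}

\subsection{A closed formula for the $\SU(n)$ Casson invariant}
Suppose $B$ is a sum of distinct irreducible connections with multiplicities $m_1,\dots,m_h$. List the summands with repetition as $E_1,\dots,E_l$. Then
$$\Stab(B)=\Big(\prod_i\U(m_i)\Big)\Big/\U(1),$$
and its maximal torus is the diagonal torus of $\PU(l)$. Let $v_{ij}=v_{ji}$ be the coefficient of the root $(i,j)$ in $\frac12\rho(B)$. If $B$ is flat, this is half the rho invariant of $\Hom(E_i,E_j)$, counted with complex multiplicities. By \eqref{eqn_omega} and Lemma \ref{lem_sinh}, the weight of $B$ in Theorem \ref{thm_real} is
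\begin{equation}\label{eqn_closed}
\frac{\epsilon(B)}{m_1!\cdots m_h!}\sum_\frp\ \prod_{b\in\frp}s_{|b|}\ \sum_\Gamma\ \prod_{\{b,b'\}\in\Gamma}\ \sum_{i\in b,\,j\in b'}v_{ij}.
\end{equation}
Here $\frp$ runs over the partitions of $\{1,\dots,l\}$ into blocks of isomorphic summands, and $\Gamma$ runs over the trees whose vertices are the blocks. The constants are given by $\psi_s(x)=2\operatorname{arsinh}(x/2)$, so
$$s_1=1,\qquad s_3=-\tfrac1{12},\qquad s_{2j}=0.$$
If all $m_i\le2$, only the partition into single elements contributes.

\subsection{The cases $n=2$ and $n=3$}\label{subsec_low_rank}
Let $Y$ be an integer homology sphere. The trivial connection $\theta$ has $\rho=0$. So it contributes $s_n/n!$ to $\lambda_n$, and it contributes nothing to $\tau^*_{\SU(n)}$. For $n=2$, both invariants are the signed count of irreducible orbits. By \cite{Tau}, this is twice the Casson invariant up to a universal sign.

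For $n=3$, the other reducible orbits have stabilizer $\U(1)$. Let $SF$ denote the spectral flow of the usual extended Hessian, with zero eigenvalues counted as positive, and let $SF_\perp$ be its part normal to the reducible locus. Then $\epsilon(B)$ is $(-1)^{SF(\theta,B)}$ for irreducible $B$, and is the opposite sign when $\Stab(B)=\U(1)$. The formula for the rho invariant in \cite[Section 3]{BHK} turns \eqref{eqn_closed} into
$$\lambda_3+\tfrac1{72}=\sum_{\clM_\pi^*}(-1)^{SF(\theta,B)}-\frac12\sum_{\clM^r_\pi-\{\theta\}}(-1)^{SF(\theta,B)}\big(SF_\perp(\theta,B)-4\,cs(A)+2\big),$$
where $A$ is an anchor of $B$ and $cs$ is normalized to have period $1$. This is the expression in \cite[Theorem 1]{BH}.

Let $j(B)$ be the coefficient of the non-trivial representation of $\U(1)$ in $r(B)$. The proof of Lemma \ref{lem_weights} gives
$$\tau^*_{\SU(3)}(Y)=\sum_{\clM_\pi^*}\epsilon(B)-\sum_{\clM_\pi^r-\{\theta\}}\epsilon(B)\Big(j(B)-\min_{A\in C}j(A)\Big).$$
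Averaging over the two orientations of $Y$ replaces the minimum by the midpoint of $\min_Cj$ and $\max_C(j+\dim_\bC H^1_A(Y;\bC^2))$. This is the normalization of \cite{BHK}. The two extremes differ by an even integer because $\bC^2$ is quaternionic, so it also agrees with the second invariant of Remark \ref{rem_variants}.

The sign attached to a reducible orbit depends on how $H^0_B$ is counted in the spectral flow, and the reducible sums in \cite{BH} and \cite{BHK} are printed with opposite signs. In both comparisons we use the sign for which the bifurcations cancel.

\subsection{Proof of Theorem \ref{thm_nontrivial}}
We have $S_Y=1-2\lambda_2(Y)z+O(z^2)$. By Theorem \ref{thm_sum} and Lagrange inversion, $n^2\lambda_n(\#^kY)$ is the coefficient of $z^{n-1}$ in $S_s^{-n}S_Y^{-nk}$. This is a polynomial in $k$ with leading term $(2nk\lambda_2(Y))^{n-1}/(n-1)!$, which proves the first statement.

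Let $Y$ be the Poincar\'e sphere. Its fundamental group is finite, so all flat connections are non-degenerate. By \eqref{eqn_tau_clean} and Theorem \ref{thm_sum},
$$\tau_{\SU(n)}(\#^kY)=(1+t)^k,\qquad t=\sum_{[A]\neq[\theta]}\epsilon(A)\,[\bG/\Stab A].$$
Let $\clU^d\subset\clU(\bG)$ be spanned by the $[\bG/K]$ such that $N(K)/K$ has rank at least $d$. We claim that $\clU^d\,\clU^{d'}\subset\clU^{d+d'}$. Indeed, a torus of rank $d+d'$ acts freely on $\bG/K\times\bG/K'$ and commutes with $\bG$. If the space of orbits of type $K''$ has non-zero $\chi_c$, then the torus preserves one of these orbits. It therefore embeds in $N(K'')/K''$.

Every non-trivial flat connection has an irreducible summand of rank at least $2$, so $t\in\clU^1$. Hence $t^n=0$, and $t^{n-1}$ involves only finite subgroups. All the stabilizers that occur are connected, so $t^{n-1}=c\,[\bG/\{1\}]$ for an integer $c$.

To find $c$, restrict to $T$. Only the trivial representation is fixed by $T$. The other points of $R$ fixed by the kernel of a root are the irreducible $\SU(2)$--representations. Each of their conjugacy classes is a copy of $\mathrm{SO}(3)$, whose quotient by $T$ is $S^2$. Thus
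$$t|_T=2\lambda_2(Y)\sum_{i<j}x_{ij}+(\text{terms of higher degree}).$$
We have $[\bG/\{1\}]|_T=n!\,[T/\{1\}]$, so Cayley's formula gives
$$n!\,c=(2\lambda_2(Y))^{n-1}(n-1)!\,n^{n-2}.$$
The leading term of $\tau^*_{\SU(n)}(\#^kY)$ is that of $c\binom{k}{n-1}$, as claimed. \qed

\end{document}
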